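\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{notation}[theorem]{\indent\sc Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\G}{\mathbf{G}}

\title{\uppercase{A short proof of the Koo-Yoon theorem on generators of ray class fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Koo and Yoon that, under a mild condition on the modulus, every nonzero power of a Siegel-Ramachandra invariant generates the ray class field of an imaginary quadratic field. Instead of counting and constructing characters, we examine one coefficient of a product in the group ring. Their theorem on quotients of these invariants follows in the same way.
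\end{abstract}

\tableofcontents

\section{Introduction}

Fix an imaginary quadratic field $K\subset\mathbb{C}$ and a nonzero proper ideal $\F$ of its ring of integers $\OK$. The ray class group $\Cl(\F)$ and the ray class field $K_\F$ are related by the Artin isomorphism
\begin{equation*}
\sigma:\Cl(\F)\longrightarrow\mathrm{Gal}(K_\F/K).
\end{equation*}
Ramachandra \cite[Theorem 10]{Ramachandra} used the Kronecker limit formula to find a generator of $K_\F$ over $K$, in the form of a long product of singular values. Schertz conjectured that a single Siegel-Ramachandra invariant suffices, and proved this under restrictions on $\F$ (\cite[Theorems 3 and 4]{Schertz}). Shin \cite[Theorem 3.6]{Shin} obtained another sufficient condition by counting characters. Koo and Yoon \cite[Theorem 4.6]{KY} then gave a condition which restricts only the smallest prime power factors of $\F$. They also treated quotients of the invariants (\cite[Theorem 5.4]{KY}) and later, by the same method, their norms (\cite{KY2}).

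The work in the proof of Koo and Yoon lies in producing a character which is ramified at every prime factor of $\F$ and is nontrivial on a given class. They handle the small factors by a count, which requires the degree formula, a case division according to the number of such factors, and a check of the possible congruences satisfied by roots of unity. They then twist the character at each remaining prime, with a further case division.

In this paper we shall prove their theorem without any of these steps (Theorem \ref{main}). The classical analytic input is unchanged. We use it to show that if $\sigma(A)$ fixes a nonzero power of the invariant, then any sequence consisting of $A$ and one element of the inertia group at each prime factor of $\F$ has a subsequence of odd length with product $1$ (Lemma \ref{odd}). The pigeonhole principle then supplies a sequence which has no such subsequence, unless $A=1$. The theorem on quotients takes only a few more lines (Theorem \ref{quotient} and Corollary \ref{roots}).

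Finding a subsequence with product $1$ from the vanishing of a product in a group ring is a known device in zero-sum theory, due to Olson \cite{Olson} and to van Emde Boas and Kruyswijk \cite{EK}. For the use of characters to prove such vanishing, see also \cite[Theorem 1.1]{AGP} and \cite{Szegedy}.

\begin{notation}
We write $\F=\prod_{i=1}^r\p_i^{n_i}$ for the prime factorization of $\F$, and $N$ for the least positive integer in $\F$. The identity of $\Cl(\F)$ is denoted by $C_0$ or by $1$. For a nonzero integral ideal $\mathfrak{a}$ we put $\phi(\mathfrak{a})=|(\OK/\mathfrak{a})^\times|$. A character $\chi$ of $\Cl(\F)$ has conductor $\F_\chi$, and is extended linearly to the group ring $\mathbb{C}[\Cl(\F)]$.
\end{notation}

\section{Siegel-Ramachandra invariants}

This section recalls the two classical facts on which the proof rests.

For $\mathbf{r}=(r_1,r_2)\in\mathbb{Q}^2\setminus\mathbb{Z}^2$ and $\mathrm{Im}(\tau)>0$, the \textit{Siegel function} is the nowhere vanishing product
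\begin{equation*}
g_{\mathbf{r}}(\tau)=-e^{\pi i\tau(r_1^2-r_1+1/6)}e^{\pi ir_2(r_1-1)}(1-z)\prod_{k=1}^\infty(1-q^kz)(1-q^kz^{-1}),
\end{equation*}
where $q=e^{2\pi i\tau}$ and $z=e^{2\pi i(r_1\tau+r_2)}$. Given $C\in\Cl(\F)$, take an integral ideal $\mathfrak{c}\in C$ and write
\begin{equation*}
\F\mathfrak{c}^{-1}=\mathbb{Z}\omega_1+\mathbb{Z}\omega_2,\qquad \mathrm{Im}(\omega_1/\omega_2)>0,\qquad 1=r_1\omega_1+r_2\omega_2.
\end{equation*}
The \textit{Siegel-Ramachandra invariant} $g_\F(C)=g_{\mathbf{r}}(\omega_1/\omega_2)^{12N}$ is independent of these choices.

\begin{proposition}\label{reciprocity}
For $A,C\in\Cl(\F)$ we have $g_\F(C)\in K_\F$ and $g_\F(C)^{\sigma(A)}=g_\F(AC)$. The quotient $g_\F(A)/g_\F(C)$ is a unit.
\end{proposition}
\begin{proof}
\cite[Chapter 11, Theorems 1.1 and 1.2]{KL}.
\end{proof}

Consider the element
\begin{equation*}
S=\sum_{C\in\Cl(\F)}\log|g_\F(C)|\cdot C^{-1}\in\mathbb{C}[\Cl(\F)].
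\end{equation*}

\begin{proposition}\label{Kronecker}
If $\chi$ is a character of $\Cl(\F)$ such that $\p_i\mid\F_\chi$ for every $i$, then $\chi(S)\neq0$.
\end{proposition}
\begin{proof}
Let $\chi_0$ be the primitive character attached to $\chi$. As $\F_\chi\neq\OK$, the second Kronecker limit formula (\cite[Chapter 11, \S2]{KL}, \cite[Chapter 22]{Lang}) gives
\begin{equation*}
\chi(S)=c_\chi\, L(1,\chi_0)\prod_{\p\mid\F,\ \p\nmid\F_\chi}\big(1-\overline{\chi_0}(\p)\big)
\end{equation*}
with a constant $c_\chi\neq0$. Here the product is empty, and $L(1,\chi_0)\neq0$ by \cite[Chapter V, Theorem 10.2]{Janusz}.
\end{proof}

For $\alpha\in K_\F^\times$ put $\Lambda(\alpha)=\sum_C\log|\alpha^{\sigma(C)}|\cdot C^{-1}$. The map $\Lambda$ turns products into sums and satisfies $\Lambda(\alpha^{\sigma(A)})=A\Lambda(\alpha)$. Thus Proposition \ref{reciprocity} gives
\begin{equation}\label{log}
\Lambda(g_\F(C))=CS,
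\end{equation}
and Galois theory gives
\begin{equation}\label{fixed}
K(\alpha)\neq K_\F\quad\Longrightarrow\quad(1-A)\Lambda(\alpha)=0\ \textrm{ for some class $A\neq1$}.
\end{equation}

\section{Generation of ray class fields by a single invariant}

We shall now prove the theorem of Koo and Yoon. By the Chinese remainder theorem,
\begin{equation*}
U=(\OK/\F)^\times=U_1\times\cdots\times U_r,\qquad U_i=(\OK/\p_i^{n_i})^\times.
\end{equation*}
We regard each $U_i$ as a subgroup of $U$, and write $x_i$ for the $i$-th component of $x\in U$. Let $W$ be the image of $\OK^\times$ in $U$. As in \cite{KY}, let $\G_i$ be the quotient of $U_i$ by the image of $\OK^\times$. The natural map $U\to\G_i$ is constant on each coset of $W$.

Passing to principal ideals defines a homomorphism $U\to\Cl(\F)$, $x\mapsto[x]$, with kernel $W$. By the definition of ray classes,
\begin{equation}\label{inertia}
[U_i]=\ker\big(\Cl(\F)\longrightarrow\Cl(\F\p_i^{-n_i})\big).
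\end{equation}
A \textit{relation} in a finite sequence of ray classes will mean a subsequence whose product is $1$. We call it \textit{odd} or \textit{even} according to its number of terms.

\begin{lemma}\label{odd}
Let $A_1,\ldots,A_k\in\Cl(\F)$ satisfy $(1-A_1)\cdots(1-A_k)S=0$. Then for any $u_1\in U_1,\ldots,u_r\in U_r$ there is an odd relation in the sequence
\begin{equation}\label{sequence}
A_1,\ldots,A_k,\ [u_1],\ldots,[u_r].
\end{equation}
\end{lemma}
\begin{proof}
Put
\begin{equation*}
P=(1-A_1)\cdots(1-A_k)(1-[u_1])\cdots(1-[u_r]),
\end{equation*}
and let $\chi$ be any character of $\Cl(\F)$. If $\chi([u_i])=1$ for some $i$, then $\chi(P)=0$. Otherwise every $\p_i$ divides $\F_\chi$ by (\ref{inertia}), so $\chi(S)\neq0$ by Proposition \ref{Kronecker}, and $PS=0$ again gives $\chi(P)=0$. Hence $P=0$.

The coefficient of the identity in $P$ is the number of even relations minus the number of odd ones. Since the empty subsequence is an even relation, there must be an odd one.
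\end{proof}

It is easy to keep a term of (\ref{sequence}) out of all relations. Let $B$ be the set of $x\in U$ such that $[x]^{-1}$ is the product of a possibly empty subsequence of $A_1,\ldots,A_k$. This set does not depend on the $u_i$, and is a union of at most $2^k$ cosets of $W$. Given a relation, let $x$ be the product of those $u_i$ for which the term $[u_i]$ occurs in it. Then
\begin{equation}\label{witness}
x\in B,\qquad
x_i=\begin{cases}u_i&\textrm{if the term $[u_i]$ occurs in the relation},\\ 1&\textrm{otherwise}.\end{cases}
\end{equation}
In particular:
\begin{itemize}
\item[$(*)$] \textit{If $B$ does not map onto $\G_i$, then $u_i$ can be chosen so that the term $[u_i]$ occurs in no relation, whatever the other $u_j$ may be.}
\end{itemize}
Indeed, any $u_i$ whose image in $\G_i$ lies outside that of $B$ will do.

\begin{theorem}[{\cite[Theorem 4.6]{KY}}]\label{main}
Number the prime factors of $\F$ so that $|\G_i|\leq2$ exactly for $1\leq i\leq e$, where $0\leq e\leq r$. Suppose that $K_\F\neq K_{\F\p_i^{-n_i}}$ for all $i$, and that
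\begin{equation}\label{bound}
\sum_{i=1}^{e}\frac{1}{\phi(\p_i^{n_i})}\leq\frac12.
\end{equation}
Then $K_\F=K(g_\F(C)^n)$ for all $C\in\Cl(\F)$ and all integers $n\neq0$.
\end{theorem}
\begin{proof}
Suppose not. By (\ref{log}) and (\ref{fixed}) there is a class $A\neq1$ with $(1-A)S=0$. We shall contradict Lemma \ref{odd} by choosing the $u_i$ so that $A,[u_1],\ldots,[u_r]$ has no odd relation. Note that $[U_i]\neq\{1\}$ for all $i$, by the first hypothesis and (\ref{inertia}).

Here $B$ consists of at most two cosets of $W$, so $(*)$ disposes of every $i>e$. If $e=0$, only the term $A\neq1$ is left. If $e=1$, take $u_1$ with $[u_1]\neq1$; the remaining sequence $A,[u_1]$ then has no odd relation.

Let $e\geq2$, and arrange that $|U_1|\leq\cdots\leq|U_e|$. By (\ref{bound}) we have $1/|U_1|<1/2$ and $i/|U_i|\leq1/2$ for $i\leq e$. In particular,
\begin{equation}\label{sizes}
|U_1|\geq3,\qquad|U_2|\geq4,\qquad|U_i|\geq5\quad(3\leq i\leq e).
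\end{equation}
Thus $\p_2^{n_2}$ has norm at least $5$, whereas for a unit $\varepsilon\neq1$ of $\OK$ the nonzero element $\varepsilon-1$ has norm $|\varepsilon-1|^2\leq4$. So the projection $W\to U_2$ is injective.

It follows that $U_1\cap W=\{1\}$, and so $[U_1]$ has at least three elements. We can therefore choose first $u_2$ and then $u_1$ with
\begin{equation*}
[u_2]\neq1,\qquad[u_1]\neq1,\qquad A[u_1][u_2]\neq1,
\end{equation*}
so that $A,[u_1],[u_2]$ has no odd relation. It also follows that at most four elements $x\in B$ have $x_2\in\{1,u_2\}$. For $3\leq i\leq e$ choose $u_i$ different from the $i$-th components of these elements, as (\ref{sizes}) permits. By (\ref{witness}), these terms $[u_i]$ occur in no relation. Hence the whole sequence has no odd relation.
\end{proof}

\begin{remark}
The inequality (\ref{bound}) was used only when $e\geq2$, and only to obtain (\ref{sizes}). The latter condition is strictly weaker. For example, the proof applies to $\F=15\OK$ in $\mathbb{Q}(\sqrt{-1})$ and to $\F=14\OK$ in $\mathbb{Q}(\sqrt{-3})$. In both cases $e=r=3$. The orders $|U_i|$ are $4,4,8$ and $3,6,6$, respectively, so (\ref{bound}) fails.
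\end{remark}

\section{Generation of ray class fields by quotients}

In this section we shall obtain \cite[Theorem 5.4]{KY} from the case $k=2$ of Lemma \ref{odd}.

\begin{theorem}\label{quotient}
Let $c\in U$, and suppose that the order of $C'=[c]$ is an odd prime $p$. Assume that $|\G_i|>2$ for all $i$ and, in case $p=3$, that $|\G_i|>3$ for all $i$. Then for every integer $n\neq0$ the unit $\big(g_\F(C')/g_\F(C_0)\big)^n$ generates $K_\F$ over $K$.
\end{theorem}
\begin{proof}
Otherwise (\ref{log}) and (\ref{fixed}) give a class $A\neq1$ with $(1-A)(1-C')S=0$. For $A_1=A$ and $A_2=C'$ we have $B=B_0\cup c^{-1}B_0$, where
\begin{equation*}
B_0=\{x\in U\mid[x]=1\textrm{ or }[x]=A^{-1}\}
\end{equation*}
consists of at most two cosets of $W$. So the image of $B$ in $\G_i$ has at most four elements. If $|\G_i|\leq4$, then $p\nmid|\G_i|$ by hypothesis. As $c^p\in W$, the image of $c$ in $\G_i$ is then trivial, and that of $B$ has at most two elements.

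Thus $B$ maps onto no $\G_i$. By $(*)$ we may choose the $u_i$ so that no term $[u_i]$ occurs in a relation. Lemma \ref{odd} now forces $A=1$ or $C'=1$, a contradiction.
\end{proof}

\begin{remark}
If $|\G_i|\geq5$ for all $i$, then $(*)$ applies at once with $k=2$, and the conclusion holds for every class $C'\neq1$ in $\Cl(\F)$.
\end{remark}

The rest of \cite[Theorem 5.4]{KY} replaces this generator by one of its roots. For completeness we include the deduction, which is that of Koo and Yoon. Write $\OK=\mathbb{Z}\theta+\mathbb{Z}$ with $\mathrm{Im}(\theta)>0$. Let $w$ be the number of roots of unity in $K_\F$, and put $M=\gcd(2,N)\cdot N$.

\begin{proposition}\label{powers}
Let $\F=N\OK$.
\begin{itemize}
\item[\textup{(i)}] If a class $C'$ contains an integral ideal prime to $6N$ whose norm is congruent to $1$ modulo $w$, then $g_\F(C')/g_\F(C_0)$ is an $N$-th power in $K_\F$.
\item[\textup{(ii)}] The field $K_\F$ contains $e^{2\pi i/N}$, as well as $\big(g_{\mathbf{r}}(\theta)/g_{\mathbf{s}}(\theta)\big)^M$ for all $\mathbf{r},\mathbf{s}\in\frac1N\mathbb{Z}^2\setminus\mathbb{Z}^2$.
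\end{itemize}
\end{proposition}
\begin{proof}
For (i), see \cite[Chapter 11, Theorems 4.2 and 4.3]{KL}. By \cite[Chapter 3, Theorems 5.2 and 5.3]{KL}, the function $(g_{\mathbf{r}}/g_{\mathbf{s}})^M$ is modular of level $N$ with Fourier coefficients in $\mathbb{Q}(e^{2\pi i/N})$. So is the constant $e^{2\pi i/N}$. Finite values of such functions at $\theta$ lie in $K_\F$ (\cite[Chapter 10, \S1]{Lang}), which gives (ii).
\end{proof}

\begin{corollary}\label{roots}
In Theorem \ref{quotient}, suppose further that $\F=N\OK$ and that $C'$ is the class of $\beta\OK$, where $\beta=s\theta+t$ \textup{(}$s,t\in\mathbb{Z}$\textup{)} is prime to $6N$ and $N_{K/\mathbb{Q}}(\beta)\equiv1\pmod{w}$. Then $K_\F=K(\gamma^m)$, where
\begin{equation*}
\gamma=\frac{g_{(s/N,\,t/N)}(\theta)}{g_{(0,\,1/N)}(\theta)},\qquad
m=\gcd(12,M)=\begin{cases}\gcd(N,3)&\textrm{for odd $N$},\\ 4\gcd(N/2,3)&\textrm{for even $N$}.\end{cases}
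\end{equation*}
\end{corollary}
\begin{proof}
Computing the invariants with the bases $N\theta/\beta,\,N/\beta$ of $\beta^{-1}\F$ and $N\theta,\,N$ of $\F$, we find $\gamma^{12N}=g_\F(C')/g_\F(C_0)$. By Proposition \ref{powers} both $\gamma^{12}$ and $\gamma^M$ lie in $K_\F$, and hence so does $\gamma^m$. Its power $\gamma^{12N}$ generates $K_\F$ over $K$ by Theorem \ref{quotient}.
\end{proof}

\end{document}
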